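\documentclass[12pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\ve{\varepsilon}
\def\ii{\mathrm{i}}
\def\bh{\mathbf{h}}
\def\cO{\mathcal{O}}
\def\cG{\mathcal{G}}
\def\cE{\mathcal{E}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\begin{center}
{\large\textbf{On Stability of Compact Explicit Finite-Difference Schemes\\[2mm]
of Any Order for Variable Coefficient Wave Equations}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We study the explicit three-level modified equation schemes of order $2p$ in space and time, with a stencil of width $2p+1$, for the $n$-dimensional wave equation.
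They have been expected to be stable under the Courant condition of the 2nd order scheme.
For a constant sound speed, this was known for $n=1$ and for low orders.
We prove it for all $p$ and $n$ and, moreover, for an arbitrary variable sound speed, with no restriction on its smoothness or contrast.
The constants in the stability bounds do not depend on $p$.
We also prove a similar theorem for leapfrog schemes of any order for symmetric hyperbolic systems, which covers Yee-type schemes for the Maxwell, acoustic and elastic equations in heterogeneous media.
Error bounds of order $2p$ follow.
For constant coefficients, we show that the stability limits are exact and that the numerical dispersion of the scalar schemes decreases monotonically with the order.
\end{abstract}

\section{\large Introduction}

Higher-order finite-difference schemes are a basic tool for computing waves in acoustics, geophysics and electromagnetics.
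Among them, the modified equation (or Lax--Wendroff type) schemes going back to \cite{D86,SB87} are especially economical.
One expands the second difference in time by Taylor's formula, replaces time derivatives with spatial ones using the equation, and approximates each term only as accurately as is needed.
This gives an explicit three-level scheme of order $2p$ whose stencil has width $2p+1$ in each direction.
Following \cite{ABHS22}, we call it compact.
Its efficiency depends on how the admissible time step behaves as $p$ grows.

In \cite{T96}, schemes of arbitrary order were constructed by formal power series for homogeneous and heterogeneous media in any dimension.
Exact stability limits were calculated in a number of cases, and it was observed that they apparently depend only on the dimension.
For $n=1$ and a constant sound speed $c$, stability for all orders under the condition $ch_t<h_1$ was proved in \cite{AJT00}; here $h_t$ and $h_i$ are the mesh steps.
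For $n=2$ and constant $c$, stability under the condition
\begin{equation}\label{cfl}
 c^2h_t^2\big(h_1^{-2}+\ldots+h_n^{-2}\big)<1
\end{equation}
was proved in \cite[Theorem 5]{ABHS22} for $2p=2,4,6$.
These works lead to the conjecture that the ``CFL-one'' condition \eqref{cfl} is sufficient for all $p$ and $n$.
In the recent paper \cite[Section 3.2]{CBHS24}, this property is still quoted as known for the orders 2, 4 and 6.

For variable coefficients the Fourier method is not available, and stability results have been obtained mainly for the 4th order.
See \cite{CJ90} for explicit schemes for heterogeneous acoustics.
For implicit three-point 4th order schemes, it was shown in \cite{ZC21} that the condition with the maximal sound speed is sufficient for any variable $c(x)$.
For first order systems, the standard methods are the staggered 2nd order schemes \cite{Y66,V86}; a version of 4th order in space and time is analyzed, for example, in \cite{SBC19}.

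In this paper, we prove the conjecture in a stronger form.
For any $p$, any $n$ and any positive mesh function $c(x)$, \textit{the compact scheme of order $2p$ is stable whenever the standard 2nd order scheme is stable on the same mesh}.
In particular, condition \eqref{cfl} with $\max c(x)$ in place of $c$ is sufficient.
The spatial operators of all the schemes turn out to be spectrally equivalent, with absolute constants.

Next we treat symmetric hyperbolic systems with a variable matrix in front of the time derivative.
We prove that the leapfrog schemes of all orders, and hence their staggered versions, are stable under the Courant condition of the 2nd order scheme for a constant reference medium.

As in \cite{T96}, we generate the schemes by power series.
As in \cite{S77,ZC21}, we regard the variable coefficient as a weight in the inner product and reduce stability to operator inequalities.
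The new part is the proof of these inequalities.
They concern partial sums of series with non-commuting coefficients, and they turn into equalities at the stability limit, so that estimating term by term is not enough.
We pass to a half or a third of the angle, where the coefficients can be controlled one by one, and return by completing a square.

The text is arranged in the following way.
Section \ref{s:2} contains two abstract theorems on truncated operator series.
In Section \ref{s:3}, we describe the schemes for the wave equation and prove their stability and error bounds.
Section \ref{s:4} does the same for symmetric hyperbolic systems.
In Section \ref{s:5}, we consider constant coefficients, show that the stability limits are exact and study dispersion.

\section{\large Truncated operator power series and two theorems on their bounds}
\label{s:2}

Let $H$ be a finite-dimensional complex space with an inner product $(\cdot,\cdot)$, and $I$ be the identity operator.
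We set $\re C=\frac12(C+C^*)$ and write $\langle C\rangle=(Cv,v)$, where $v\in H$ is arbitrary but fixed.
Inequalities between self-adjoint operators are understood in the sense of quadratic forms.

For a formal series $F(z)=\sum_{k\geq0}F_kz^k$ with scalar or operator coefficients, we set
\[
 [F]_k=F_k,\qquad \ell_NF=F_0+\ldots+F_N=\big[(1-z)^{-1}F\big]_N .
\]
Then $\ell_N(F\tilde F)=\sum_{k=0}^NF_k\,\ell_{N-k}\tilde F$.
If $F_0=0$, then $F$ can be substituted into any real power series, for example, into those of the entire functions $\cos\sqrt w$ and $\sin^2\sqrt w$.
The resulting series commute with each other and satisfy the usual trigonometric identities.
Their coefficients are self-adjoint if all $F_k$ are.

We need the scalar series
\[
 \theta(z)=\arcsin z=\sum_{k\ \mathrm{odd}}a_kz^k,\quad
 g(z)=\arcsin^2\sqrt z=\sum_{k\geq1}g_kz^k,\quad
 \sqrt{1-z}=1-\sum_{k\geq1}\beta_kz^k .
\]
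Here $a_k$, $g_k$, $\beta_k$ are positive, $a_1=g_1=1$, and
\[
 \sum_{k\geq1}g_k=q:=\tfrac{\pi^2}{4}=2.4674\ldots,\qquad
 \gamma_k:=\ell_k\sqrt{1-z}=4^{-k}\tbinom{2k}{k}>0 .
\]
We also use the classical hypergeometric expansions, valid for $|z|<1$:
\begin{gather}
 \sin^2\big(x\sqrt{g(z)}\big)=\sum_{k\geq1}g_kx^2\prod_{1\leq j<k}\Big(1-\frac{x^2}{j^2}\Big)z^k,
\label{exp1}\\
 \sin(x\theta(z))=\sum_{k\ \mathrm{odd}}a_kx\prod_{1\leq j<k,\ j\ \mathrm{odd}}\Big(1-\frac{x^2}{j^2}\Big)z^k .
\label{exp2}
\end{gather}

\begin{lemma}\label{l:coef}
For $j,k\geq1$, we have $g_k\leq\pi\beta_k$ and $[g^j]_k\leq jq^{j-1}g_k$.
For odd $j$ and $k$, we have $[\theta^j]_k\leq jq^{(j-1)/2}a_k$.
\end{lemma}
\begin{proof}
For $x=\frac12$, the left-hand side of \eqref{exp1} is $\frac12(1-\sqrt{1-z})$, and the products are at least $\frac2\pi$ by the Wallis formula.
This gives the first bound.

Next, we compare the coefficients of $x^{2j}z^k$ in \eqref{exp1} and of $x^jz^k$ in \eqref{exp2}.
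In absolute value, the coefficients of the finite products do not exceed those of
\[
 \prod_{j\geq1}\Big(1+\frac{x^2}{j^2}\Big)=\frac{\sinh\pi x}{\pi x}
 \quad\text{and}\quad
 \prod_{j\ \mathrm{odd}}\Big(1+\frac{x^2}{j^2}\Big)=\cosh\frac{\pi x}{2},
\]
respectively. Therefore
\[
 \frac{2^{2j-1}}{(2j)!}[g^j]_k\leq\frac{\pi^{2j-2}}{(2j-1)!}g_k,\qquad
 \frac{1}{j!}[\theta^j]_k\leq\frac{(\pi/2)^{j-1}}{(j-1)!}a_k,
\]
which are the other two bounds.
\end{proof}

\begin{lemma}\label{l:prod}
Let $T_i=T_i^*$ and $\|T_i\|\leq1$ for $1\leq i\leq j$.
Then $E:=I-\re(T_1\ldots T_j)$ satisfies $0\leq E\leq2I$ and $E\leq j\sum_{i=1}^j(I-T_i)$.
\end{lemma}
\begin{proof}
The first bounds hold since the product is a contraction.
With $R_i=I-T_i$, telescoping twice gives
\[
 I-T_1\ldots T_j=\sum_iR_i-\sum_{i<l}R_iT_{i+1}\ldots T_{l-1}R_l .
\]
Since $0\leq R_i\leq2I$, we have $\|R_iv\|^2\leq2\langle R_i\rangle$.
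So the form of each term in the last sum is at most $\|R_iv\|\|R_lv\|\leq\langle R_i\rangle+\langle R_l\rangle$ in modulus.
Each index occurs in $j-1$ pairs, and the result follows.
\end{proof}

The next lemma compares the truncation of a square with the square of a truncation.
\begin{lemma}\label{l:sq}
Let $D(z)=\sum_{k\geq1}D_kz^k$ with $0\leq D_k\leq d_kI$, and let $0\leq C\leq c_0I$.
Then, for $N\geq0$,
\[
 \ell_N(DCD)\geq(\ell_ND)\,C\,(\ell_ND)-c_0\sum_{k=1}^N\Big(\sum_{j=N-k+1}^Nd_j\Big)D_k .
\]
\end{lemma}
\begin{proof}
The difference $(\ell_ND)C(\ell_ND)-\ell_N(DCD)$ is the sum of $D_jCD_k$ over all $j,k\leq N$ with $j+k>N$.
Since $\|D_kv\|^2\leq d_k\langle D_k\rangle$, we have
\[
 |\langle D_jCD_k\rangle|\leq c_0\|D_jv\|\|D_kv\|\leq\tfrac12c_0\big(d_j\langle D_k\rangle+d_k\langle D_j\rangle\big).
\]
It remains to sum over this set of pairs, which is symmetric.
\end{proof}

Our first theorem serves equations of the second order in time.
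The operators in it need not commute.
\begin{theorem}\label{t:A}
Let $M_k$ be self-adjoint operators such that
\[
 \kappa^2I\geq M_1\geq M_2\geq\ldots\geq0,\qquad 0\leq\kappa\leq1 .
\]
Set $W(z)=\sum_{k\geq1}g_kM_kz^k$ and $S_p=\ell_p\sin^2\sqrt W$.
Then, for any $p\geq1$,
\begin{gather}
 I-S_p\geq\tfrac14(1-\kappa^2)^2I+\gamma_p(I-M_1)\geq0,
\label{A1}\\
 \tfrac19M_1\leq S_p\leq6M_1 .
\label{A2}
\end{gather}
\end{theorem}
\begin{proof}
1. Let $R_k=I-M_k$, so that $0\leq R_1\leq R_2\leq\ldots\leq I$.
We introduce the series
\[
 Y(z)=\cos\sqrt W-\sqrt{1-z}\,I=\sum_{k\geq1}Y_kz^k
\]
and claim that
\begin{equation}\label{Yk}
 0\leq Y_k\leq2\beta_kI,\qquad k\geq1 .
\end{equation}
Since $\sqrt{1-z}=\cos\sqrt g$, we have
\begin{gather*}
 Y_k=\sum_{j\geq1}\frac{(-1)^{j-1}}{(2j)!}E_{jk},\\
 E_{jk}:=[g^jI-W^j]_k=\sum_{k_1+\ldots+k_j=k}g_{k_1}\ldots g_{k_j}\big(I-\re(M_{k_1}\ldots M_{k_j})\big).
\end{gather*}
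Here $E_{1k}=g_kR_k$.
Lemmas \ref{l:coef} and \ref{l:prod} and the inequalities $R_{k_i}\leq R_k$ give
\[
 0\leq E_{jk}\leq2jq^{j-1}g_kI,\qquad E_{jk}\leq j^3q^{j-1}g_kR_k .
\]
For $j=2$ we need a better bound.
Let $i\leq l\leq k$. Then $0\leq R_l-R_i\leq I$, and so
\[
 I-\re(M_iM_l)=R_i+R_l-\re(R_iR_l)\leq R_i+R_l+\tfrac14(R_l-R_i)^2\leq\tfrac34R_i+\tfrac54R_l\leq2R_k .
\]
Thus $E_{2k}\leq4qg_kR_k$.
Omitting the terms with odd $j\geq3$ in the first case and those with even $j$ in the second, we obtain
\begin{gather*}
 Y_k\geq\Big(\frac12-\frac q6-\sum_{j=4,6,\ldots}\frac{j^3q^{j-1}}{(2j)!}\Big)g_kR_k\geq(0.5-0.412-0.024)g_kR_k\geq0,\\
 Y_k\leq\Big(\frac12+\sum_{j=3,5,\ldots}\frac{2jq^{j-1}}{(2j)!}\Big)g_kI\leq0.551\pi\beta_kI\leq2\beta_kI .
\end{gather*}
This proves \eqref{Yk}.

2. We have $\cos^2\sqrt W=(1-z)I+2\sqrt{1-z}\,Y+Y^2$ and $\ell_p(1-z)=0$. Hence
\[
 I-S_p=2\sum_{k=1}^p\gamma_{p-k}Y_k+\ell_p(Y^2).
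\]
We apply Lemma \ref{l:sq} with $C=I$ and $d_j=2\beta_j$.
Since $\beta_{p-k+1}+\ldots+\beta_p=\gamma_{p-k}-\gamma_p$, the terms with $\gamma_{p-k}$ cancel, and we get
\[
 I-S_p\geq(\ell_pY)^2+2\gamma_p\,\ell_pY .
\]
By \eqref{Yk}, $\ell_pY\geq Y_1=\frac12R_1\geq\frac12(1-\kappa^2)I$, and \eqref{A1} follows.

3. Let $W_k=g_kM_k$ and $\bar W=\ell_pW$. Then $M_1\leq\bar W\leq qM_1$.
As in the proof of Lemma \ref{l:sq}, for $j\geq2$ we have
\[
 |\langle W_{k_1}\ldots W_{k_j}\rangle|\leq\tfrac12g_{k_2}\ldots g_{k_{j-1}}\big(g_{k_j}\langle W_{k_1}\rangle+g_{k_1}\langle W_{k_j}\rangle\big).
\]
Summing over the indices, we find
\begin{equation}\label{Wj}
 -q^{j-1}\bar W\leq\ell_p(W^j)\leq q^{j-1}\bar W,\qquad j\geq1 .
\end{equation}
Recall that $\sin^2\sqrt w=\sum_{j\geq1}(-1)^{j-1}f_jw^j$ with $f_j=2^{2j-1}/(2j)!$, so that $f_2=\frac13$ and $f_3=\frac2{45}$. Also
\[
 \sum_{j\geq1}f_jq^{j-1}=q^{-1}\sinh^2\tfrac\pi2<2.15,\qquad \sum_{j\geq4}f_jq^{j-1}<0.054 .
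\]
Therefore $S_p\leq2.15\,\bar W\leq6M_1$.

For the lower bound, we improve \eqref{Wj} for $j=3$.
Lemma \ref{l:sq} with $D=W$ and $C=W_l$ implies, for $0\leq N<p$,
\[
 \ell_N\big((qI-W)W_l(qI-W)\big)\geq(qI-\ell_NW)W_l(qI-\ell_NW)-g_lq\bar W\geq-g_lq\bar W .
\]
We take $N=p-l$ and sum over $1\leq l\leq p$.
This gives $\ell_p\big(W(qI-W)^2\big)\geq-q^2\bar W$, that is, $\ell_p(W^3)\geq2q\,\ell_p(W^2)-2q^2\bar W$.
Since $\frac{4q}{45}<\frac13$, it follows from \eqref{Wj} that
\[
 -\tfrac13\ell_p(W^2)+\tfrac2{45}\ell_p(W^3)\geq-\big(\tfrac13-\tfrac{4q}{45}\big)q\bar W-\tfrac{4q^2}{45}\bar W=-\tfrac q3\bar W .
\]
Consequently $S_p\geq(1-0.823-0.054)\bar W\geq\frac19M_1$.
\end{proof}

The second theorem serves first order systems.
\begin{theorem}\label{t:B}
Let self-adjoint operators $M_1,M_3,M_5,\ldots$ and a number $0\leq\kappa\leq1$ be such that
\begin{equation}\label{vN}
 \Big\|\sum_kc_kM_k\Big\|\leq\kappa\max_{0\leq x\leq1}\Big|\sum_kc_kx^k\Big|
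\end{equation}
for every odd real polynomial $\sum_kc_kx^k$.
Set $\Theta(z)=\sum_{k\ \mathrm{odd}}a_kM_kz^k$ and $P_p=\ell_{2p-1}\sin\Theta$.
Then, for any $p\geq1$,
\begin{equation}\label{B1}
 \|P_p\|\leq1-\tfrac4{27}(1-\kappa)^2 .
\end{equation}
\end{theorem}
\begin{proof}
1. The indices of $M_k$ are odd throughout.
Let $R_k=I-M_k$, so that $0\leq R_k\leq2I$.
We first check that
\begin{gather}
 R_i\leq2R_k,\quad (M_i-M_l)^2\leq2R_k\qquad\text{for}\ \ i,l\leq k,
\label{R1}\\
 R_i+R_j+R_l\leq5R_k\qquad\text{for}\ \ k=i+j+l .
\label{R2}
\end{gather}
On $[0,1]$, we have $|2x^k-x^i|\leq1$.
So $2M_k-M_i\leq I$ by \eqref{vN}, which is the first inequality.
Also $x^k+|x^i-x^l|\leq1$, and thus $\|M_k\pm(M_i-M_l)\|\leq1$.
The parallelogram law now gives $(M_i-M_l)^2\leq I-M_k^2\leq2R_k$.
Finally, for $k=i+j+l$, we have $3x^k\leq x^i+x^j+x^l\leq2+x^k$.
Hence $|5x^k-x^i-x^j-x^l|\leq2$, and \eqref{R2} follows.

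2. Let $\sigma(z)=\sin\frac{\theta(z)}{3}=\sum_{k\ \mathrm{odd}}\sigma_kz^k$.
By \eqref{exp2}, $\sigma_k>0$ and $\sigma_1=\frac13$; also $\sum_k\sigma_k=\sin\frac\pi6=\frac12$.
We introduce the odd series $D(z)=\sigma I-\sin\frac\Theta3$ and claim that
\begin{equation}\label{Dk}
 0\leq D_k\leq2\sigma_kI .
\end{equation}
The hypotheses do not change when all $M_k$ are replaced with $-M_k$, and then $D_k$ turns into $2\sigma_kI-D_k$.
So it suffices to prove that $D_k\geq0$. We have
\[
 D_k=\sum_{j\ \mathrm{odd}}\frac{(-1)^{(j-1)/2}}{3^jj!}E_{jk},\qquad E_{jk}:=[\theta^jI-\Theta^j]_k,\quad E_{1k}=a_kR_k .
\]
As in the previous proof, Lemmas \ref{l:coef}, \ref{l:prod} and \eqref{R1} give
\[
 0\leq E_{jk}\leq2j^3q^{(j-1)/2}a_kR_k .
\]
For $j=3$ we need a better bound.
Put $R=\theta I-\Theta$. Then $\theta^3I-\Theta^3=3\theta^2R-R(3\theta I-R)R$, whence
\[
 E_{3k}=\sum_{i+j+l=k}a_ia_ja_l\Big\{R_i+R_j+R_l-\re\big(R_i(3I-R_j)R_l\big)\Big\}.
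\]
The operator $C=3I-R_j$ satisfies $0\leq C\leq3I$. So, by \eqref{R1},
\[
 -\re(R_iCR_l)\leq\tfrac14(R_i-R_l)C(R_i-R_l)\leq\tfrac34(M_i-M_l)^2\leq\tfrac32R_k .
\]
Together with \eqref{R2} and Lemma \ref{l:coef}, this yields $E_{3k}\leq\frac{13}2\cdot3q\,a_kR_k$.
Therefore
\[
 D_k\geq\Big(\frac13-\frac{13q}{108}-\sum_{j=7,11,\ldots}\frac{2j^3q^{(j-1)/2}}{3^jj!}\Big)a_kR_k\geq(0.333-0.298-0.001)a_kR_k\geq0 .
\]

3. Let $N=2p-1$.
The triple angle formula gives $z=3\sigma-4\sigma^3$ and
\[
 zI-\sin\Theta=(3-12\sigma^2)D+4D(3\sigma I-D)D .
\]
Put $C_l=3\sigma_lI-D_l$. By \eqref{Dk}, $\sigma_lI\leq C_l\leq3\sigma_lI$.
Applying $\ell_N$, we get
\[
 I-P_p=\sum_{k\leq N}\ell_{N-k}(3-12\sigma^2)\,D_k+4\sum_{l\leq N}\ell_{N-l}(DC_lD),
\]
where $k$ and $l$ are odd.
Lemma \ref{l:sq} with $d_j=2\sigma_j$ and the bound $\ell_{N-l}\sigma\leq\frac12$ imply
\[
 \ell_{N-l}(DC_lD)\geq(\ell_{N-l}D)C_l(\ell_{N-l}D)-6\sigma_l\sum_{k\leq N-l}\big(\tfrac12-\ell_{N-l-k}\sigma\big)D_k .
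\]
We have $\sum_{l\leq N-k}\sigma_l\big(\frac12-\ell_{N-k-l}\sigma\big)=\ell_{N-k}\big(\frac12\sigma-\sigma^2\big)$ and
\[
 3-12\sigma^2-24\big(\tfrac12\sigma-\sigma^2\big)=3(1-2\sigma)^2 .
\]
Consequently
\begin{equation}\label{sos}
 I-P_p\geq3\sum_{k\leq N}\ell_{N-k}\big((1-2\sigma)^2\big)D_k+4\sum_{l\leq N}(\ell_{N-l}D)C_l(\ell_{N-l}D).
\end{equation}
Now $(1-2\sigma)^2(1+\sigma)=1-3\sigma+4\sigma^3=1-z$.
Since $N-k$ is even and $\sigma$ is an odd series with non-negative coefficients,
\[
 \ell_{N-k}\big((1-2\sigma)^2\big)=\Big[\frac1{1+\sigma}\Big]_{N-k}=\Big[\frac1{1-\sigma^2}\Big]_{N-k}\geq0 .
\]
Thus all the terms on the right in \eqref{sos} are non-negative.

For $p\geq2$, we keep only the term with $l=1$.
Since $C_1\geq\frac13I$ and $\ell_{N-1}D\geq D_1=\frac13R_1\geq\frac13(1-\kappa)I$, we obtain $I-P_p\geq\frac4{27}(1-\kappa)^2I$.
For $p=1$ this is obvious, as $P_1=M_1$.
Replacing $M_k$ with $-M_k$ gives the same bound for $I+P_p$ and proves \eqref{B1}.
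\end{proof}

\section{\large Construction and properties of compact schemes of order $2p$ for the wave equation}
\label{s:3}

We consider the problem
\begin{equation}\label{wave}
 \partial_t^2u+Lu=f\ \ \text{in}\ \ \mathbb R^n\times(0,T),\qquad u|_{t=0}=u_0,\quad\partial_tu|_{t=0}=u_1,
\end{equation}
where $L=-\rho^{-1}(x)\Delta$, $\rho(x)\geq\underline\rho>0$, and $c=\rho^{-1/2}$ is the sound speed.
All the functions are $X_i$-periodic in $x_i$, $1\leq i\leq n$.
Boundary conditions are discussed in Remark \ref{r:bc}.

We take the uniform mesh with steps $h_i=X_i/N_i$ and the time levels $t_m=mh_t\leq T$.
Let $h=(h_1,\ldots,h_n)$ and $\bh=(h,h_t)$.
Let $H_h$ be the space of periodic mesh functions with the inner products
\[
 (v,w)_h=h_1\ldots h_n\sum v\bar w,\qquad(v,w)_\rho=(\rho v,w)_h,
\]
the sum being taken over one period.
In the stability analysis, $\rho$ is any mesh function with $\rho\geq\underline\rho$; it may consist of nodal values or of averages of a discontinuous coefficient.
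We use the operators
\[
 \delta_tv^m=\bar\delta_tv^{m+1}=\frac{v^{m+1}-v^m}{h_t},\quad
 \mathring\delta_t=\tfrac12(\delta_t+\bar\delta_t),\quad
 \Lambda_t=\delta_t\bar\delta_t,\quad
 \bar s_tv^m=\frac{v^m+v^{m-1}}2 .
\]

Let $\Lambda_i$ be the three-point approximation of $\partial_i^2$ and $Z_i=-\frac14h_i^2\Lambda_i$.
The operator $Z_i$ multiplies the harmonic $e^{\ii\xi\cdot x}$ by $\sin^2\frac{\xi_ih_i}2$.
So it is self-adjoint with respect to $(\cdot,\cdot)_h$, and $0\leq Z_i\leq I$.
Define
\[
 L_h(z)=\frac1\rho\sum_{i=1}^n\frac4{h_i^2}g(zZ_i)=\sum_{k\geq1}L_kz^k,\qquad
 L_k=\frac{g_k}\rho\sum_{i=1}^n\frac4{h_i^2}Z_i^k .
\]
The sum $L_1+\ldots+L_p$ is the standard central approximation of $L$ of order $2p$.
The spatial operator of the compact modified equation scheme is
\begin{equation}\label{Ap}
 A_p:=\frac4{h_t^2}\,\ell_p\sin^2\Big(\frac{h_t}2\sqrt{L_h(z)}\Big)
 =\sum_{j=1}^p(-1)^{j-1}\frac{2h_t^{2j-2}}{(2j)!}\sum_{k_1+\ldots+k_j\leq p}L_{k_1}\ldots L_{k_j}.
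\end{equation}
Its stencil consists of nodes that can be reached in at most $p$ steps along the mesh lines.
For constant $\rho$, the inner sum is the narrow central approximation of $L^j$ of order $2(p-j+1)$, so this is the compact scheme of \cite{ABHS22}.
In particular,
\[
 A_1=-\frac1\rho\sum_{i=1}^n\Lambda_i,\qquad
 A_2=-\frac1\rho\sum_{i=1}^n\Big(\Lambda_i-\frac{h_i^2}{12}\Lambda_i^2\Big)-\frac{h_t^2}{12}A_1^2 .
\]
The scheme has the form
\begin{equation}\label{scheme}
 \Lambda_tv^m+A_pv^m=\varphi^m,\ \ m\geq1,\qquad
 \delta_tv^0+\tfrac12h_tA_pv^0=\psi,
\end{equation}
with given $v^0$, $\psi$ and $\varphi^m$; the equation for $v^1$ is of the type used in \cite{ZC21}.

The operator $A_1$ is self-adjoint and non-negative with respect to $(\cdot,\cdot)_\rho$, and
\[
 \|w\|_{A_1}^2:=(A_1w,w)_\rho=-\sum_i(\Lambda_iw,w)_h
\]
is the usual mesh Dirichlet form. We have
\begin{equation}\label{kappa}
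 \kappa^2:=\tfrac14h_t^2\|A_1\|_\rho\leq\underline\rho^{\,-1}h_t^2\big(h_1^{-2}+\ldots+h_n^{-2}\big).
\end{equation}
Recall that the 2nd order scheme ($p=1$) has no exponentially growing solutions if and only if $\kappa\leq1$.

\begin{theorem}\label{t:stab}
Let $\kappa\leq1$; in particular, it suffices that $h_t^2(h_1^{-2}+\ldots+h_n^{-2})\leq\underline\rho$.
Then, for any $p\geq1$ and $n\geq1$, the operator $A_p$ is self-adjoint with respect to $(\cdot,\cdot)_\rho$, and
\begin{equation}\label{equiv}
 \tfrac19A_1\leq A_p\leq6A_1,\qquad \tfrac14h_t^2A_p\leq(1-\ve_0^2)I,\qquad \ve_0:=\tfrac12(1-\kappa^2).
\end{equation}
For $m\geq1$, the solution to scheme \eqref{scheme} satisfies the bound
\begin{equation}\label{weak}
 \|v^m\|_\rho\leq\|v^0\|_\rho+t_m\|\psi\|_\rho+h_t\sum_{l=1}^{m-1}(t_m-t_l)\|\varphi^l\|_\rho
\end{equation}
and, if $\kappa<1$, the bound in the energy norm
\begin{equation}\label{strong}
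 \Big(\ve_0^2\|\bar\delta_tv^m\|_\rho^2+\tfrac19\|\bar s_tv^m\|_{A_1}^2\Big)^{1/2}
 \leq\big(6\|v^0\|_{A_1}^2+\|\psi\|_\rho^2\big)^{1/2}+\frac{h_t}{\ve_0}\sum_{l=1}^{m-1}\|\varphi^l\|_\rho .
\end{equation}
\end{theorem}
\begin{proof}
Put $M_k=\rho^{-1}\sum_ih_t^2h_i^{-2}Z_i^k$. Then
\[
 (M_kv,w)_\rho=\sum_ih_t^2h_i^{-2}(Z_i^kv,w)_h .
\]
The right-hand side does not contain $\rho$, and $0\leq Z_i\leq I$.
Hence, with respect to $(\cdot,\cdot)_\rho$, the operators $M_k$ are self-adjoint, non-negative and non-increasing in $k$.
Also $M_1=\frac14h_t^2A_1\leq\kappa^2I$.
In the notation of Theorem \ref{t:A}, we have $W=\frac14h_t^2L_h$ and $S_p=\frac14h_t^2A_p$.
That theorem gives \eqref{equiv}.

The rest is standard, cf.\ \cite{S77}.
Let $C=I-2S_p$, so that $-I\leq C\leq I$.
In terms of the Chebyshev polynomials of the first and second kind,
\[
 v^m=T_m(C)v^0+h_tU_{m-1}(C)\psi+h_t^2\sum_{l=1}^{m-1}U_{m-1-l}(C)\varphi^l .
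\]
Since $|T_m|\leq1$ and $|U_{m-1}|\leq m$ on $[-1,1]$, bound \eqref{weak} follows.

Next, define the energy
\[
 \cE^m=\big((I-S_p)\bar\delta_tv^m,\bar\delta_tv^m\big)_\rho+\big(A_p\bar s_tv^m,\bar s_tv^m\big)_\rho .
\]
By \eqref{equiv}, it is at least the square of the left-hand side of \eqref{strong}.
Taking the inner product of the main equation with $v^{m+1}-v^{m-1}$, we get the conservation law
\[
 \cE^{m+1}-\cE^m=h_t\re\big(\varphi^m,\bar\delta_tv^{m+1}+\bar\delta_tv^m\big)_\rho .
\]
Hence $\sqrt{\cE^{m+1}}\leq\sqrt{\cE^m}+\ve_0^{-1}h_t\|\varphi^m\|_\rho$.
The equation for $v^1$ gives
\[
 \cE^1=\|\psi\|_\rho^2+(A_pv^0,v^0)_\rho-\tfrac14h_t^2\|A_pv^0\|_\rho^2\leq\|\psi\|_\rho^2+6\|v^0\|_{A_1}^2,
\]
and \eqref{strong} is proved.
\end{proof}

To obtain the order $2p$, we set $F_0=0$, $F_j=\sum_{l=0}^{j-1}(-L)^{j-1-l}\partial_t^{2l}f$ for $j\geq1$, and
\begin{equation}\label{data}
 \varphi=\sum_{j=1}^p\frac{2h_t^{2j-2}}{(2j)!}F_j,\qquad
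 \psi=\sum_{j=0}^{p-1}\frac{h_t^{2j}}{(2j+1)!}\big((-L)^ju_1+\partial_tF_j|_{t=0}\big)+\frac{h_t}2\varphi|_{t=0}.
\end{equation}

\begin{theorem}\label{t:err}
Let $\rho$ and the solution $u$ of \eqref{wave} be smooth enough, and let the scheme use the nodal values of $\rho$.
Let $v^0=u_0$, and let $\varphi$ and $\psi$ be given by \eqref{data} up to terms $\cO(|\bh|^{2p})$.
If $\kappa\leq1$, then
\[
 \max_m\|(u-v)^m\|_\rho=\cO(|\bh|^{2p}).
\]
If $\kappa\leq\kappa_0$ with a fixed $\kappa_0<1$, then also
\[
 \max_{m\geq1}\big(\|\bar\delta_t(u-v)^m\|_\rho+\|\bar s_t(u-v)^m\|_{A_1}\big)=\cO(|\bh|^{2p}).
\]
\end{theorem}
\begin{proof}
We regard the difference operators as acting on smooth periodic functions.
Then $L_k=\cO(|h|^{2k-2})$ and $L_1+\ldots+L_p=L+\cO(|h|^{2p})$.
These estimates hold in any $C^s$ norm with a loss of finitely many derivatives, so they can be multiplied.
The inner sum in \eqref{Ap} differs from $(L_1+\ldots+L_p)^j$ by products with $k_1+\ldots+k_j\geq p+1$.
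Each of them is $\cO(|h|^{2(p+1-j)})$. Therefore
\[
 A_pu=-\sum_{j=1}^p\frac{2h_t^{2j-2}}{(2j)!}(-L)^ju+\cO(|\bh|^{2p}).
\]
By \eqref{wave}, $\partial_t^{2j}u=(-L)^ju+F_j$.
Taylor's formula for $\Lambda_tu$ and $\delta_tu^0$ now shows that $u$ satisfies both equations \eqref{scheme} with residuals $\cO(|\bh|^{2p})$.
It remains to apply \eqref{weak} and \eqref{strong} to $u-v$.
\end{proof}

\begin{remark}\label{r:bc}
Consider a rectangular parallelepiped with the homogeneous Dirichlet or Neumann condition on each face.
Let the ghost values of $v$ be defined by odd or even reflection, respectively, and those of $\rho$ by even reflection.
For constant $\rho$, the boundary conditions of \cite{ABHS22} reduce to these reflections.
The operator $A_p$ preserves the parities, so the scheme is a restriction of a periodic one, and Theorem \ref{t:stab} applies.
Theorem \ref{t:err} applies when the reflected $\rho$ and $u$ are smooth.
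\end{remark}

\section{\large Leapfrog and staggered schemes of order $2p$ for symmetric hyperbolic systems}
\label{s:4}

Now we turn to the periodic problem for the system
\begin{equation}\label{sys}
 \partial_tu=Gu+f,\qquad G=B^{-1}(x)\big(Q_1\partial_1+\ldots+Q_n\partial_n\big).
\end{equation}
Here $Q_i$ and $B(x)$ are real symmetric matrices, $Q_i$ are constant, and $B(x)\geq B_0>0$ with a constant matrix $B_0$.
This form covers the Maxwell equations, acoustics with variable density and bulk modulus, and elasticity in the velocity--stress variables.
For vector mesh functions, we use the inner product $(v,w)_B=(Bv,w)_h$.

Let $\mathring\delta_i$ be the two-point central difference in $x_i$ and $K_i=-\ii h_i\mathring\delta_i$.
The operator $K_i$ multiplies $e^{\ii\xi\cdot x}$ by $\sin\xi_ih_i$.
Define
\[
 G_h(z)=\ii B^{-1}\sum_{i=1}^nh_i^{-1}Q_i\,\theta(zK_i)=\sum_{k\ \mathrm{odd}}G_kz^k,\qquad
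 \cG_p=h_t^{-1}\,\ell_{2p-1}\sinh\big(h_tG_h(z)\big).
\]
These operators are real, and $G_1+G_3+\ldots+G_{2p-1}=G+\cO(|h|^{2p})$.
The leapfrog modified equation scheme is
\begin{equation}\label{leap}
 \mathring\delta_tv^m=\cG_pv^m+\varphi^m,\qquad m\geq1,
\end{equation}
with given $v^0$ and $v^1$. In particular,
\[
 \cG_1=B^{-1}\sum_{i=1}^nQ_i\mathring\delta_i,\qquad
 \cG_2=B^{-1}\sum_{i=1}^nQ_i\Big(\mathring\delta_i-\frac{h_i^2}6\mathring\delta_i^3\Big)+\frac{h_t^2}6\cG_1^3 .
\]
In this section, $\kappa$ is the Courant number of the 2nd order scheme in the reference medium:
\begin{equation}\label{kappa2}
 \kappa:=\max_{|\eta_1|\leq1,\ldots,|\eta_n|\leq1}\Big\|B_0^{-1/2}\Big(\sum_{i=1}^n\frac{h_t}{h_i}\eta_iQ_i\Big)B_0^{-1/2}\Big\|,
\end{equation}
where $\eta_i$ are real and the norm is the spectral one.

\begin{theorem}\label{t:sys}
Let $\kappa\leq1$ and $\ve_1=\frac2{3\sqrt3}(1-\kappa)$.
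Then, for any $p\geq1$ and any matrix mesh function $B\geq B_0$, the operator $\cG_p$ is skew-adjoint with respect to $(\cdot,\cdot)_B$, and $h_t\|\cG_p\|_B\leq1-\ve_1^2$.
If $\kappa<1$, the solution to scheme \eqref{leap} satisfies the bound
\begin{equation}\label{sysb}
 \|v^m\|_B\leq\frac{\sqrt2}{\ve_1}\big(\|v^0\|_B^2+\|v^1\|_B^2\big)^{1/2}+\frac{2h_t}{\ve_1^2}\sum_{l=1}^{m-1}\|\varphi^l\|_B .
\end{equation}
Suppose in addition that $B$ and $u$ are smooth enough, $\kappa\leq\kappa_0<1$, and that up to terms $\cO(|\bh|^{2p})$
\[
 v^0=u|_{t=0},\qquad v^1=u|_{t=h_t},\qquad
 \varphi=\sum_{j<2p,\ j\ \mathrm{odd}}\frac{h_t^{j-1}}{j!}\sum_{l=0}^{j-1}G^{j-1-l}\partial_t^lf .
\]
Then $\max_m\|(u-v)^m\|_B=\cO(|\bh|^{2p})$.
\end{theorem}
\begin{proof}
For odd $k$, put $M_k=B^{-1}\sum_ih_th_i^{-1}Q_iK_i^k$.
These operators are self-adjoint with respect to $(\cdot,\cdot)_B$.
Let $\chi(x)=\sum_kc_kx^k$ be an odd real polynomial with $|\chi|\leq1$ on $[0,1]$, and hence on $[-1,1]$.
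We use Parseval's identity and \eqref{kappa2} with $\eta_i=\chi(\sin\xi_ih_i)$ to get
\[
 \Big|\Big(\sum_kc_kM_kv,v\Big)_B\Big|=\Big|\sum_i\frac{h_t}{h_i}\big(Q_i\chi(K_i)v,v\big)_h\Big|
 \leq\kappa(B_0v,v)_h\leq\kappa\|v\|_B^2 .
\]
So condition \eqref{vN} holds.
In the notation of Theorem \ref{t:B}, we have $h_tG_h=\ii\Theta$ and $h_t\cG_p=\ii P_p$.
This proves the assertions about $\cG_p$.

It follows that the energy
\[
 \cE^m=\|v^m\|_B^2+\|v^{m-1}\|_B^2-2h_t\re(\cG_pv^{m-1},v^m)_B
\]
lies between $\ve_1^2$ and 2 times $\|v^m\|_B^2+\|v^{m-1}\|_B^2$.
Taking the inner product of \eqref{leap} with $v^{m+1}+v^{m-1}$, we get
\[
 \cE^{m+1}-\cE^m=2h_t\re(\varphi^m,v^{m+1}+v^{m-1})_B .
\]
Hence $\sqrt{\cE^{m+1}}\leq\sqrt{\cE^m}+2\ve_1^{-1}h_t\|\varphi^m\|_B$, which gives \eqref{sysb}.

Finally, $G_k=\cO(|h|^{k-1})$ on smooth functions.
As in the proof of Theorem \ref{t:err}, this implies $\ell_{2p-1}(G_h^j)=G^j+\cO(|h|^{2p+1-j})$ for odd $j<2p$.
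Since $\partial_t^ju=G^ju+\sum_{l<j}G^{j-1-l}\partial_t^lf$, the function $u$ satisfies \eqref{leap} with a residual $\cO(|\bh|^{2p})$.
We apply \eqref{sysb} to $u-v$.
\end{proof}

\begin{remark}
The staggered schemes are contained in \eqref{leap}.
Suppose that a vector $\mathbf e_r\in\{0,1\}^{n+1}$ is assigned to the $r$th component of $u$, with two properties.
If $B_{rs}\not\equiv0$, then $\mathbf e_r=\mathbf e_s$.
If $(Q_i)_{rs}\neq0$, then $\mathbf e_r$ and $\mathbf e_s$ differ exactly in the $i$th and the last (time) positions.
This is the case for the arrangements in \cite{Y66,V86}.

Let all $N_i$ be even.
Each term of $\cG_p$ is a multiple of a product of an odd number of factors $B^{-1}Q_i\mathring\delta_i^k$ with odd $k$.
So the values of $v_r$ at the space-time nodes with indices congruent to $\mathbf e_r$ modulo 2 satisfy a closed subsystem of \eqref{leap}.
This subsystem is the staggered scheme of order $2p$ with steps $2h_i$ and $2h_t$, and Theorem \ref{t:sys} applies to it.
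The ratios $h_t/h_i$ are unchanged.
\end{remark}

\begin{remark}
For an isotropic reference medium with the largest wave speed $c_0$, we have $\kappa=c_0h_t(h_1^{-2}+\ldots+h_n^{-2})^{1/2}$.
For the Maxwell equations, one can take $c_0=(\ve_{\min}\mu_{\min})^{-1/2}$, where $\ve$ and $\mu$ are the permittivity and permeability.
Thus Yee's condition serves for all orders.
If several material parameters vary at once, $c_0$ can exceed the maximal local wave speed.
In contrast to Theorem \ref{t:stab}, we do not claim here that stability of the 2nd order scheme alone is sufficient.
\end{remark}

\section{\large The case of constant coefficients: exactness of the stability limits and dispersion}
\label{s:5}

Let now $\rho=c^{-2}$ and $B=B_0$ be constant.
For scheme \eqref{scheme}, we set
\[
 w_i=c^2h_t^2h_i^{-2},\qquad \nu=(w_1+\ldots+w_n)^{1/2},\qquad y_i=\sin^2\frac{\xi_ih_i}2 .
\]
The symbol of $\frac14h_t^2A_p$ is $\ell_p\Phi$, where
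\begin{equation}\label{Phi}
 \Phi(z)=\sin^2\sqrt{w_1g(zy_1)+\ldots+w_ng(zy_n)}=\sum_{k\geq1}\Phi_kz^k .
\end{equation}
First we show that the limits $\nu=1$ and $\kappa=1$ cannot be raised for any order.

\begin{theorem}
Let $p\geq1$, the ratios $h_t/h_i$ be fixed, and all $N_i$ be large enough.
If $1<\nu<2$, then scheme \eqref{scheme} with $\varphi=0$ has solutions growing exponentially in $m$, at a rate bounded below independently of the mesh.
The same is true for scheme \eqref{leap} if the number \eqref{kappa2} satisfies $1<\kappa<3$.
\end{theorem}
\begin{proof}
Take $y_1=\ldots=y_n=y:=\sin^2\frac\pi{2\nu}<1$.
Then $\Phi(z)=\sin^2(\nu\sqrt{g(zy)})$, and this series converges to 1 at $z=1$.
By \eqref{exp1}, $\Phi_k<0$ for all $k\geq2$. Hence $\ell_p\Phi>1$.
By continuity, all sufficiently fine meshes have a harmonic with $\ell_p\Phi\geq1+\delta$, where $\delta>0$ is fixed.
For it, $T_m(1-2\ell_p\Phi)$ grows exponentially.

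For the system, by convexity the maximum in \eqref{kappa2} is attained at some $\eta\in\{-1,1\}^n$.
Changing the sign of $\eta$ if necessary, we may assume that $\kappa$ is an eigenvalue of $B_0^{-1}\sum_ih_th_i^{-1}\eta_iQ_i$.
Take $\sin\xi_ih_i=\eta_iy$ with $y=\sin\frac\pi{2\kappa}$.
Then the symbol of $P_p$ has the eigenvalue $\lambda=\ell_{2p-1}\sin(\kappa\theta(zy))$.
By \eqref{exp2}, all the omitted terms are negative, and so $\lambda>1$.
The characteristic equation $\zeta^2-2\ii\lambda\zeta-1=0$ has a root with $|\zeta|>1$, and we again use continuity.
\end{proof}

For $\nu\leq1$, the numerical frequency $\omega_p(\xi)\in[0,\pi/h_t]$ is defined by $\sin^2\frac{\omega_ph_t}2=\ell_p\Phi$.
The last theorem shows that raising the order never increases the phase error, for any direction and any wavelength represented on the mesh.
For dispersion results in the case $n=1$, see \cite{AJT00}.
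The proof does not use Section \ref{s:2}, and so it also gives an independent verification of the conjecture for constant $c$.

\begin{theorem}
Let $\nu\leq1$ and $|\xi_i|h_i\leq\pi$ for $1\leq i\leq n$. Then
\begin{gather*}
 \omega_1(\xi)\leq\omega_2(\xi)\leq\ldots\leq c|\xi|,\\
 0\leq\sin^2\frac{c|\xi|h_t}2-\sin^2\frac{\omega_p(\xi)h_t}2\leq\max_{1\leq i\leq n}\sin^{2p+2}\frac{\xi_ih_i}2 .
\end{gather*}
\end{theorem}
\begin{proof}
We may assume that $y_*=\max_iy_i>0$.
The function $\sin^2\zeta$ maps the half-strip $\{0<\re\zeta<\frac\pi2,\ \im\zeta>0\}$ conformally onto the upper half-plane $\mathbb C_+$.
Hence $g$, which is holomorphic in $\mathbb C\setminus[1,\infty)$, maps $\mathbb C_+$ conformally onto the domain
\[
 \Pi=\big\{a+\ii b:\ b>0,\ a<\tfrac{\pi^2}4-\tfrac{b^2}{\pi^2}\big\},
\]
and its inverse is $\sin^2\sqrt w$.
This domain is convex, and its closure contains 0.
Since $\sum_iw_i\leq1$, the sum under the root in \eqref{Phi} belongs to $\Pi$ for $z\in\mathbb C_+$.
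Therefore $\Phi$ maps $\mathbb C_+$ into itself.
It is also holomorphic in $\mathbb C\setminus[1,\infty)$ and real on $(-\infty,1)$, and $\Phi(0)=0$.

By the Nevanlinna representation theorem \cite[Chapter II]{D74}, any function with these properties has the form
\[
 \Phi(z)=b_0z+\int_{[1,\infty)}\Big(\frac1{s-z}-\frac1s\Big)\,d\mu(s),
\]
with $b_0\geq0$ and a non-negative measure $\mu$.
Consequently all $\Phi_k\geq0$.
Letting $z\uparrow1$ and using $g(y_i)=\frac14\xi_i^2h_i^2$, we get
\[
 \sum_{k\geq1}\Phi_k=\sin^2\frac{c|\xi|h_t}2\leq1 .
\]
Since $c|\xi|h_t\leq\pi\nu\leq\pi$, the first assertion follows.

The coefficient $\Phi_k$ is a homogeneous polynomial of degree $k$ in $y=(y_1,\ldots,y_n)$.
Applying what has been proved at the point $y/y_*\in[0,1]^n$, we obtain
\[
 \sum_{k>p}\Phi_k(y)\leq y_*^{p+1}\sum_{k>p}\Phi_k(y/y_*)\leq y_*^{p+1},
\]
which is the second assertion.
\end{proof}

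\end{document}
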